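# The relaxed Douglas–Rachford algorithm solves phase retrieval from a random start

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the relaxed Douglas–Rachford algorithm, started from Gaussian noise and run with a sufficiently small fixed relaxation parameter, solves complex phase retrieval in polynomially many iterations. This holds for $O(n)$ Gaussian measurements and for Fourier measurements with $O(\log^2 n)$ random masks. No spectral initialization, resampling or added noise is used.

## 1. Introduction

Phase retrieval asks for $x_\star\in\mathbb C^n$, up to a global phase, given $M\in\mathbb C^{m\times n}$ and $b=|y|$, where $y=Mx_\star$. It is the feasibility problem for
$$A=\operatorname{ran}M,\qquad B=\{p\in\mathbb C^m:|p_i|=b_i\text{ for all }i\}.$$
Let $P$ be the orthogonal projector onto $A$, and let $R=2P-I$. The relaxed Douglas–Rachford (DR) iteration, also called RRR [9], is
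$$z_{k+1}=z_k+\beta\big(P(2p_k-z_k)-p_k\big)=z_k+\beta(Rp_k-Pz_k),\qquad p_k\in P_B(z_k).\tag{1}$$
Thus $(p_k)_i=b_i(z_k)_i/|(z_k)_i|$, with any measurable rule at zero.

### Previous results

Borwein and Sims [2] proposed a sphere and a line as a prototype for phase retrieval. Benoist [1] proved global convergence of DR for that prototype with a Lyapunov function. Dao and Tam [8] extended his method to a hyperplane and certain graphs.

For phase retrieval itself, the known convergence theorems for (1) are local. Chen and Fannjiang [5] proved local linear convergence for masked Fourier measurements, and observed global convergence numerically. Levin and Bendory [12] proved local results for RRR and left its global behaviour open. Lal [11] analysed the small-$\beta$ "flow limit" proposed by Elser, again under local assumptions.

More is known for other algorithms.

- With Gaussian measurements, randomly started alternating projections succeed for $m\gtrsim n^{3/2}$ up to logarithms [15], and $m\gtrsim n$ was conjectured in [14]. Random starts have also been analysed for gradient descent [6] and approximate message passing [7].
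- With masked Fourier measurements, PhaseLift needs only $O(\log n)$ masks [10]. An overparameterized least-squares loss of width $O(\log^5n)$ has a benign landscape [4]. I know of no random-start guarantee in this model for an iteration without lifting or overparameterization.

### Results

On $\mathbb C^m$ write $(u,v)=\frac1m\sum\bar u_iv_i$, $\langle u,v\rangle=\operatorname{Re}(u,v)$ and $\|u\|^2=(u,u)$. For scalars, $\langle u,v\rangle=\operatorname{Re}\bar uv$. Let $\gamma$ be the standard complex Gaussian law. We consider three models, with $n\ge2$ and $x_\star\ne0$ fixed.

- **(G)** The entries of $M$ are i.i.d. with law $\gamma$, and $m\ge Cn$.
- **(F1)** $M$ stacks $FD_1,\dots,FD_L$, where $L\ge C\log^2n$ and the $D_l$ are diagonal with i.i.d. entries of law $\gamma$. Here $F$ is any matrix with unimodular entries and orthogonal columns, such as a possibly oversampled discrete Fourier transform in any dimension.
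- **(F2)** As in (F1), but the mask entries are uniform random phases, and $\|x_\star\|_{\ell^\infty}\le c\|x_\star\|_{\ell^2}$.

**Theorem 1.** *There are absolute constants $c,C,\varepsilon_0>0$ such that the following holds in each model. Let $0<\varepsilon\le\varepsilon_0$ and $\beta>0$. Start (1) at $z_0=\varepsilon\|b\|\xi$, where $\xi\sim\gamma^{\otimes m}$ is independent of $M$. Then*
$$\sum_{k\ge0}\ \min_{|\theta|=1}\|p_k-\theta y\|^2\le\frac{21}{\beta}\|y\|^2,\tag{2}$$
*except with probability at most $Cm\beta/\varepsilon+Ce^{-cm}$, plus $n^{-10}$ in the Fourier models. In particular, $M^\dagger p_k\to x_\star$ up to a global phase.*

Take $\varepsilon=\varepsilon_0$ and $\beta$ a small multiple of $1/m$. Then all but $O(m/\delta^2)$ of the points $p_k$ have relative error at most $\delta$. In (G), the number of measurements is optimal up to a constant factor.

The theorem concerns the small-step regime and does not cover $\beta=1$. The constants come from a compactness argument and are not explicit.

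The randomness of $M$ enters through one deterministic property. Metrize weak convergence of laws on $\mathbb C^d$ by $\sum_l2^{-l}|\nu(\varphi_l)-\nu'(\varphi_l)|$. Here the real functions $\varphi_l\in C_c^\infty$ span a dense subspace of $C_0$, and their derivatives of orders $0$ to $3$ are bounded by $1$. Let $\mathcal N$ be the compact set of rotation-invariant laws on $\mathbb C$ with second moment $1$ and fourth moment at most $2$.

**Definition.** Let $A\subset\mathbb C^m$ be a subspace with $2\le\dim A\le\rho m$, and let $y\in A$ have no zero entries. The pair $(A,y)$ is *$\rho$-regular* if, for every unit $v\in A$ with $(y,v)=0$, the empirical law of $(y_i/\|y\|,v_i)$ is within $\rho$ of $\gamma\otimes\nu$ for some $\nu\in\mathcal N$.

**Theorem 2.** *There are absolute constants $\rho,\varepsilon_0,c,C>0$ such that, for every $\rho$-regular pair, every $\varepsilon\in(0,\varepsilon_0]$ and every $\beta>0$, (2) holds with probability at least $1-Cm\beta/\varepsilon-Ce^{-cm}$ over $\xi$.*

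**Proposition 3.** *For each $\rho>0$, the constants in (G), (F1) and (F2) can be chosen so that $M$ is injective and $(A,y)$ is $\rho$-regular. The failure probability is at most $Ce^{-cm}$ in (G) and $n^{-10}$ in (F1) and (F2).*

These two statements imply Theorem 1.

### Method

In place of a coercive Lyapunov function we use the indefinite form
$$Q(u)=\langle u,Ru\rangle=2\|Pu\|^2-\|u\|^2 .$$
Up to small errors, it increases along the difference of any two orbits. Section 3 constructs a basin of attraction. Section 4 shows that an orbit either reaches this basin or shadows one explicit trajectory. Section 5 shows that the starting points of the latter orbits form a thin set.

Bounding the width of a trapping region by comparing two orbits is an idea of Jin et al. [16] for gradient descent. The rescaled dynamics below also resembles fictitious play in a potential game, where mixed equilibria are generically avoided [13]. We use no results from those papers.

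## 2. Setting

Normalize $\|y\|=1$ and put $\tau=\beta/\varepsilon$. For $j\ge2$, let $\Omega_j$ be the set of $\xi$ such that:

- $|\|\xi\|-1|\le1/j$;
- for every unit $v\in A$ with $(y,v)=0$, the empirical law of $(y_i,v_i,\xi_i)$ is within $1/j$ of the product of the empirical law of $(y_i,v_i)$ with $\gamma$.

Call $(A,y,\varepsilon,\beta,\xi)$ *$j$-admissible* if $(A,y)$ is $1/j$-regular, $\varepsilon,\tau\le1/j$, and $\xi\in\Omega_j$. An *admissible sequence* consists of such data with $j\to\infty$. Limits and $o(1)$ refer to this sequence, except in Lemma 7.

Multiplying coordinates by unit scalars commutes with the algorithm. In Sections 2–5 we therefore rotate coordinates so that $y=b$. Let $P_b$ project onto $\mathbb Cb$, and put
$$P_0=P-P_b,\qquad r_i=|\xi_i|/b_i,\qquad\omega_i=\xi_i/|\xi_i|,$$
with $\omega_i=1$ if $\xi_i=0$. For an index set $X$, $1_X$ denotes the coordinate projection.

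Inside expectations, $b=|g|$ and $\xi$ are scalars, with $g,\xi$ independent of law $\gamma$, and $r,\omega$ are defined in the same way. Put $\mathbb E_*f=\mathbb E[b^2f]$, and let $\mathbb P_*$ be the corresponding probability. Since $b^2$ and $|\xi|^2$ are independent exponentials,
$$\mathbb P(r\le t)=\frac{t^2}{1+t^2},\qquad\mu(t):=\mathbb P_*(r\le t)=1-\frac1{(1+t^2)^2}.\tag{3}$$
The first reaches $1/2$ at $t=1$. The second does so earlier, at $t_c=(\sqrt2-1)^{1/2}=0.6435\ldots$. This gap makes the signal direction unstable before any other direction.

**Lemma 4.** *Along an admissible sequence the following hold. Functions of $(b,\xi)$ are applied coordinatewise and are assumed continuous almost everywhere.*

*(a) If $|f|\le C(1+b+|\xi|)$, then $\|P_0f\|\to0$, $(b,f)\to\mathbb E[bf]$ and $\|f\|^2\to\mathbb E|f|^2$.*

*(b) If $\varphi$ is real and bounded, then $\|P\varphi P-(\mathbb E_*\varphi)P_b-(\mathbb E\varphi)P_0\|\to0$.*

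*(c) The conditions $|X|/m\to0$, $\|1_Xb\|\to0$ and $\|1_XP\|\to0$ are equivalent.*

*(d) $\|\operatorname{Im}v\|^2\to1/2$ uniformly over unit $v\in\operatorname{ran}P_0$. There is an absolute $c_1>0$ such that eventually*
$$\|1_{\{2\le r_i\le3\}}\operatorname{Im}(\bar\omega u)\|\ge c_1\|u\|\quad\text{for all }u\in A.$$

*Proof.* Choose any unit vectors $v\in\operatorname{ran}P_0$. Along a further subsequence, the empirical law of $(b_i,\xi_i,v_i)$ converges to that of $(b,\xi,V)$, where $V$ is independent with law in $\mathcal N$. The second moments converge too, so the squared coordinates are uniformly integrable. Hence empirical means of almost everywhere continuous functions of at most quadratic growth converge.

As $v$ was arbitrary, $\mathbb EV=0$ and $\mathbb E|V|^2=1$ give (a) and (b). Uniform integrability and $\mathbb P(b=0)=0$ give (c). Part (d) follows from the rotation invariance of $V$ and $\omega$, together with (b). ∎

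Let $Z(t)$ be the piecewise linear path with $Z(k\tau)=z_k/\varepsilon$. For $k\tau\le t<(k+1)\tau$, put $\hat Z(t)=z_k/\varepsilon$ and $p(t)=p_k$. Let $Y(t)=\int_0^tp$. Since $Pz_{k+1}=(1-\beta)Pz_k+\beta Pp_k$, we have $\|Pz_k\|\le1$ for all $k$. Therefore
$$Z'=Rp-\varepsilon P\hat Z,\qquad Z(0)=\xi,\qquad\|Z'\|\le2,\qquad\|Z-\hat Z\|\le2\tau.\tag{4}$$

We use two elementary facts. If $p,\tilde p$ are projections of $z,\tilde z\in\mathbb C$ onto the circle of radius $b$ about $0$, then
$$\langle p-\tilde p,z-\tilde z\rangle=\frac{|z|+|\tilde z|}{2b}|p-\tilde p|^2,\qquad|p-\tilde p|\le\frac{2b|z-\tilde z|}{|\tilde z|}.\tag{5}$$

## 3. A basin of attraction

**Lemma 5.** *There are absolute constants $\delta_0\in(0,\frac1{10}]$ and $j_0$ with the following property. Suppose the data are $j$-admissible with $j\ge j_0$, and some $z_{k_0}$ lies in*
$$\mathcal B=\{z:\ \|z-P_bz\|\le\tfrac12\delta_0|(b,z)|,\ \ |(b,z)|\ge40\beta\}.$$
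*Then $\sum_{k\ge k_0}\min_{|\theta|=1}\|p_k-\theta b\|^2\le19/\beta$.*

*Proof.* After a global rotation, write an iterate as $z=\alpha b+u$, with $0<\alpha\le1$ and $(b,u)=0$. Put $v=Pu$ and $e=p-b$. By (5),
$$\mathcal D:=\frac{\langle u,e\rangle}\alpha=\frac1{2m}\sum_i\Big(1+\frac{|z_i|}{\alpha b_i}\Big)|e_i|^2\ge\tfrac12\|e\|^2,\qquad|e_i|\le2|u_i|/\alpha.$$
We claim that, for suitable $\delta_0$ and $j_0$,
$$\|u\|\le\delta_0\alpha\quad\Longrightarrow\quad\langle v,e\rangle\le\tfrac34\|v\|\sqrt{\mathcal D}.\tag{6}$$
Otherwise there are counterexamples along an admissible sequence with $\delta=\|u\|/\alpha\to0$. The set $X=\{i:|u_i|>\sqrt\delta\,\alpha b_i\}$ has $\|1_Xb\|^2\le\delta$. Off $X$ we have $|z_i|\ge(1-\sqrt\delta)\alpha b_i$ and $|\operatorname{Re}e_i|=|e_i|^2/(2b_i)\le\sqrt\delta|e_i|$. Lemma 4(c,d) gives
$$\langle v,e\rangle\le\|\operatorname{Im}v\|\,\|1_{X^c}e\|+o(1)\|v\|\|e\|\le(2^{-1/2}+o(1))\|v\|\sqrt{\mathcal D},$$
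a contradiction. This proves (6).

Assume $\|u\|\le\delta_0\alpha$, and use the subscript $+$ for the next iterate. Since $\langle b,p\rangle=1-\|e\|^2/2\ge0.9$,
$$\alpha_+\ge(1-\beta)\alpha+0.9\beta.$$
Up to a global rotation, $u_+=u+\beta((I-P_b)Re-v)$. Expanding and using (6),
$$\|u_+\|^2\le\|u\|^2+2\beta\Big[\tfrac32\|v\|\sqrt{\mathcal D}-(\alpha-2\beta)\mathcal D-(1-\beta)\|v\|^2\Big].\tag{7}$$
Note that $\beta\le1/40$.

Suppose $40\beta\le\alpha<0.8$. Maximizing over $\mathcal D$ bounds the bracket by $(0.6/\alpha-0.975)\|v\|^2\le(0.9/\alpha-1)\|u\|^2$. Also $(\alpha_+/\alpha)^2\ge1+2\beta(0.9/\alpha-1)$. Thus $\|u\|/\alpha$ does not increase, and $\alpha$ grows by at least $\beta/10$. This phase lasts at most $9/\beta$ steps, each contributing at most $2$ to the sum.

Once $\alpha\ge0.8$, this inequality persists, and the bracket is at most $-0.1(\mathcal D+\|v\|^2)$. So $\|u\|$ stays below $\delta_0/2$, and (6) continues to apply. Summing (7) over this phase gives $\sum\|e\|^2\le2\sum\mathcal D\le1/\beta$. ∎

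## 4. A dichotomy

Let $\alpha:[0,\infty)\to\mathbb C$ be $1$-Lipschitz with $\alpha(0)=0$. For $x\in\mathbb C$, consider
$$\zeta'=2\alpha'-s,\qquad s\in\partial|\cdot|(\zeta),\qquad\zeta(0)=x.\tag{8}$$
This is the gradient flow of a convex function with bounded forcing. It has a unique Lipschitz solution, which is nonexpansive in $x$ [3]. Clearly $|\zeta'|\le3$.

Inside expectations we take $x=\xi/b$. In $\mathbb C^m$, define
$$Z^\alpha_i(t)=b_i\zeta(t,\xi_i/b_i),\qquad p_i^\alpha(t)=b_is(t,\xi_i/b_i),\qquad Y^\alpha(t)=\int_0^tp^\alpha .$$
Then $Z^\alpha=\xi+2\alpha b-Y^\alpha$. For the zero path,
$$\zeta^0(t)=(r-t)_+\omega,\qquad s^0(t)=1_{\{r>t\}}\omega,\qquad Z_i^0(t)=b_i(r_i-t)_+\omega_i .$$

Fix an admissible sequence. By Arzelà–Ascoli, we may assume that $(b,Y(t))$ converges locally uniformly to a path $\alpha$ as above. For $\chi\in\{\alpha,0\}$, say that the orbit *tracks $\chi$ up to $t_1$* if $\sup_{t\le t_1}\|Y-Y^\chi\|\to0$. These times $t_1$ form a closed interval containing $0$.

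**Lemma 6.** *If the orbit tracks $\chi$ up to $t_1$, then $\sup_{t\le t_1}\|\hat Z-Z^\chi\|\to0$. Tracking extends beyond $t_1$ in each of these cases:*

*(i) $\chi=\alpha$ and $\mathbb P(\zeta(t_1)=0)<1/2$;*

*(ii) $\chi=0$ and $t_1<t_c$.*

*Proof.* Use $\Pi=P_0$ with $\chi=\alpha$, and $\Pi=P$ with $\chi=0$. Put $D=Y-Y^\chi$. Lemma 4(a) gives $\Pi Y^\chi\to0$. By (4),
$$\hat Z-Z^\chi=(2\Pi-I)D+o(1),$$
locally uniformly in time. This proves the first assertion.

Monotonicity of the subdifferential gives $\langle D',\hat Z-Z^\chi\rangle\ge0$. Integrating,
$$\|D\|^2\le2\|\Pi D\|^2+o(1).\tag{9}$$
Let $J=\{i:|Z_i^\chi(t_1)|\le2\delta b_i\}$. Apply Lemma 4(b) to a continuous majorant of its indicator. In both cases, for a small fixed $\delta>0$, we obtain $\limsup\|\Pi1_J\|\le\vartheta<2^{-1/2}$.

Let $h\le\delta/3$ and $K=\limsup\sup_{t\le t_1+h}\|D\|$. For $i\notin J$ and $t\in[t_1,t_1+h]$, we have $|Z^\chi_i|\ge\delta b_i$. So (5) gives $|D_i'|\le2|\hat Z_i-Z_i^\chi|/\delta$, and hence $\|1_{J^c}D\|\le2hK/\delta+o(1)$. By (9), $K\le\sqrt2(\vartheta+2h/\delta)K$. For small $h$ this forces $K=0$. ∎

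Wherever the orbit tracks $\alpha$, Lemma 4(a) gives $\alpha(t)=\mathbb E_*\int_0^ts$. Consequently
$$a:=\alpha'=\mathbb E_*s\quad\text{a.e.},\qquad\alpha=\mathbb E_*\zeta.\tag{10}$$
The system (8), (10) has the solution $\alpha=0$. The next lemma describes the solutions that branch off from it.

**Lemma 7.** *Suppose $t_0=\sup\{t:\alpha=0\text{ on }[0,t]\}$ is finite and $t_0\ge t_c$.*

*(a) If (10) holds on $[0,t_1]$ with $t_1>t_0$, then $\mathbb P(\zeta(t_1)=0)=0$.*

*(b) If (10) holds for all time, then $\mathbb E_*|\zeta-\alpha|^2\le1$ and $|\alpha(t)|\to\infty$.*

*Proof.* Write
$$Q_*(f)=2|\mathbb E_*f|^2-\mathbb E_*|f|^2,\qquad\sigma_*(t)=\mathbb E_*|\zeta(t)|,\qquad\lambda(t)=\mathbb P_*(\zeta(t)=0).$$
By (10), $\zeta'=R_*s$, where $R_*=2\mathbb E_*-I$ is the reflection associated with $Q_*$.

*Step 1: $\lambda(t)<1/2$ for $t>t_0$.* Put $q(t)=Q_*(\zeta-\zeta^0)$. Then $q(0)=0$ and
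$$q'=2\mathbb E_*\langle s-s^0,\zeta-\zeta^0\rangle\ge2\mathbb E_*[|\zeta|;\,r\le t]\ge0.$$
Suppose $q(t)=0$ for some $t>t_0$. For almost every $u\in(t_0,t)$, the function $\zeta(u)-\zeta^0(u)$ then vanishes on $\{r\le u\}$. Cauchy–Schwarz and $q(u)=0$ give $|\alpha(u)|^2\le2(1-\mu(u))|\alpha(u)|^2$. As $\mu(u)>1/2$, we get $\alpha(u)=0$, contradicting the definition of $t_0$.

Thus $q(t)>0$, and Cauchy–Schwarz gives $\mathbb P_*(\zeta\ne\zeta^0)>1/2$. All points $|x|\le t_0$ share one trajectory after time $t_0$. They have $\mathbb P_*$-mass at least $1/2$, and $\zeta^0=0$ on them. So their common position is nonzero. Points with $|x|>3t$ are also away from zero. Hence $\lambda(t)<1/2$.

*Step 2: $\sigma_*$ is convex, and $2|a|>1$ a.e. after $t_0$.* We have $Q_*(\zeta)'=2\sigma_*$. If $\bar s$ is the mean of $s$ on $[t,t+h]$, then
$$\frac2h\int_t^{t+h}\sigma_*=\mathbb E_*\langle\bar s,\zeta(t)+\zeta(t+h)\rangle\le\sigma_*(t)+\sigma_*(t+h).$$
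A continuous function satisfying this Hermite–Hadamard inequality on every interval is convex. Otherwise it would lie strictly above one of its chords.

Next, $|\zeta(t)|\ge r-t+2\langle\omega,\alpha(t)\rangle$. Averaging over $\{r>t\}$ gives
$$\sigma_*(t)\ge\sigma_0(t):=\mathbb E_*(r-t)_+,$$
with equality at $t_0$. Since $\sigma_0'=\mu-1>-1/2$ after $t_0$, convexity gives $\sigma_*'(t-)>-1/2$ for $t>t_0$.

On $\{\zeta=0\}$ we have $s=2a$ almost everywhere. Therefore
$$\sigma_*'=Q_*(s)=-\tfrac12+\tfrac12(1-2\lambda)(4|a|^2-1)\quad\text{a.e.}$$
Step 1 now gives $2|a|>1$. Since $|s|\le1$, it follows that $\lambda=0$ and $\sigma_*'=2|a|^2-1$ for almost every $t>t_0$.

*Step 3: trajectories do not merge after $t_0$.* Fix $t\in(t_0,t_1]$. Let bars denote means over $[t-h,t]$, and let $h\downarrow0$. We have
$$h^2Q_*(\bar s)=2\int_{t-h}^t\mathbb E_*\langle s(u),\zeta(t)-\zeta(u)\rangle\,du\le2\int_{t-h}^t(\sigma_*(t)-\sigma_*(u))\,du\le h^2\sigma_*'(t-).$$
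The mean of $Q_*(s)$ tends to $\sigma_*'(t-)$. So the mean of $Q_*(s-\bar s)$ is at least $-o(1)$. Writing $\delta_s^2$ and $\delta_a^2$ for the means of $\mathbb E_*|s-\bar s|^2$ and $|a-\bar a|^2$, this says $\delta_s^2\le2\delta_a^2+o(1)$.

Where $\zeta(t)\ne0$, the function $s$ is continuous at $t$. Thus $\delta_a\le\sqrt{\lambda(t)}\,\delta_s+o(1)$. By Step 1, $\delta_a\to0$. By Step 2, $2|\bar a|$ tends to a limit $c_0>1$.

Suppose $\zeta(t,x)=0$, and let $e=\bar a/|\bar a|$. Integrating (8) backward gives
$$\langle e,\zeta(u)\rangle\le-(c_0-1)(t-u)+o(h)\qquad(t-h\le u\le t).$$
So $\langle e,s(u)\rangle<0$ outside an interval of length $o(h)$. Integrating again gives $\langle e,\zeta(t-h)\rangle\le-c_0h+o(h)$. Hence, for a fixed $c_2\in(1,c_0)$, we have $|\zeta(u)|\ge c_2(t-u)$ for $u<t$ near $t$.

Let $\varrho(u)$ be the distance between two such trajectories. The inequality $|z/|z|-z'/|z'||\le|z-z'|/\sqrt{|z||z'|}$ gives $\varrho'\ge-\varrho/(c_2(t-u))$. Thus $\varrho(u)(t-u)^{-1/c_2}$ is nondecreasing near $t$. It tends to $0$, because $\varrho\le6(t-u)$. So the two trajectories already agreed before $t$.

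A first meeting therefore cannot occur at zero. It cannot occur elsewhere either, since (8) is locally Lipschitz there. The points $|x|>t_0$ have distinct positions at time $t_0$, so at most one of them is at zero at time $t_1$. The other points are nonzero by Step 1. This proves (a).

*Step 4: growth.* Let $V=\mathbb E_*|\zeta-\alpha|^2$, so $V(0)=1$. Then
$$V'=-2(\sigma_*-\langle\alpha,a\rangle)\le-2(1-|a|)|\alpha|\le0.$$
Suppose $\sigma_*'\le0$ for all time. Then $|a|\le2^{-1/2}$ by Step 2, while $2|\alpha(t)|^2\ge q(t_0+1)>0$ for $t\ge t_0+1$. This would make $V$ negative. So $\sigma_*\to\infty$ by convexity, and $|\alpha|\ge\sigma_*-1\to\infty$. ∎

**Proposition 8.** *Every admissible sequence has a subsequence along which one of the following holds.*

- **Escape:** *for some fixed $t$, eventually $\varepsilon\hat Z(t)\in\mathcal B$.*
- **Trapping:** *$\sup_{t\le1}\|Z(t)-Z^0(t)\|\to0$.*

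*Proof.* By Lemma 6(ii), the orbit tracks $0$ up to $t_c$. Since $(b,Y^0)\to0$, we have $t_0\ge t_c$. If $t_0\ge1$, then (3) and Lemma 6(i) give trapping.

If $t_0<1$, the same argument shows that the orbit tracks $\alpha$ beyond $t_0$. Lemmas 7(a) and 6(i) extend tracking to every finite time. Choose $t$ with $|\alpha(t)|\ge3/\delta_0$. By Lemmas 4(a) and 7(b), $(b,\hat Z(t))\to\alpha(t)$ and $\limsup\|(I-P_b)\hat Z(t)\|\le1$. Since $\beta/\varepsilon\to0$, this gives escape. ∎

## 5. The trapped starting points form a thin set

### 5.1 A form with one positive direction

Put $T=0.65$. Define $\ell(r)=\log\frac r{r-T}$ for $r>T$, and $\ell(r)=\infty$ otherwise.

**Lemma 9.** *There is an absolute $\kappa\in(0,\min(1,c_1)/4]$ with the following property. Along an admissible sequence, let $|X|/m\to0$ and put*
$$w_i=\frac{2(1-\kappa)}{\ell(r_i-\kappa)}\quad(i\notin X),\qquad w_i=0\quad(i\in X).$$
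*Let $f=1_Sb$, where $S\subset\{i:r_i\le T\}$ and $\|f\|^2\ge0.501$. Then eventually, for all $\eta\in\mathbb C$ and $d\in\mathbb C^m$, the vector $D=\eta b+d$ satisfies*
$$Q(D)\le\langle d,wd\rangle-c\|D\|^2+C|(f,RD)|^2.$$

*Proof.* We first check that $I:=\mathbb E(1+2/\ell(r))^{-1}<1/2$. By (3) and the layer-cake formula,
$$I=\int_0^1\frac{T^2\,dx}{T^2+\psi(x)^2},\qquad\psi(x)=1-e^{-2x/(1-x)}.$$
The function $\psi$ is concave. It therefore lies above the polygon through
$$(0,0),\quad(\tfrac13,0.63),\quad(\tfrac12,0.86),\quad(\tfrac23,0.98),\quad(1,0.98).$$
Integrating over the four pieces, using $\int T^2(T^2+u^2)^{-1}du=T\arctan(u/T)$, gives
$$I<0.265+0.073+0.056+0.102<\tfrac12.$$

Let $W(r)=(1+2(1-\kappa)/\ell(r-\kappa))^{-1}$. Fix $\kappa$ so small that $\mathbb EW<1/2$. Also $\mathbb E_*W<1$. For $\Pi=\sqrt2P_0+P_b$, Lemma 4(b,c) gives
$$\|\Pi(1+w)^{-1}\Pi\|\to\max(2\mathbb EW,\mathbb E_*W)<1.$$
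Hence eventually, for every $d$,
$$2\|P_0d\|^2+|(b,d)|^2\le(1-c)\langle d,(1+w)d\rangle.\tag{11}$$

Put $\theta=(b,D)/\|f\|^2$, $d_0=d-\theta f$ and $D_0=D-\theta f$. Then $(b,D_0)=0$, so $D_0=(I-P_b)d_0$. Since $w=0$ on $S$, applying (11) to $d_0$ gives
$$Q(D_0)\le\langle d,wd\rangle-c\|D_0\|^2.$$
Finally,
$$Q(D)=Q(D_0)+2\operatorname{Re}\big(\bar\theta(f,RD)\big)-|\theta|^2Q(f),$$
and $Q(f)\ge2\|f\|^4-\|f\|^2\ge10^{-3}$. Young's inequality finishes the proof. ∎

### 5.2 Trapping at a fine scale

For the rest of Section 5, take two admissible sequences with the same $(A,y,\varepsilon,\beta)$ and with starting vectors $\xi$ and $\tilde\xi=\xi-\eta b$. Assume that both are trapped.

Lemma 4(a) gives $\eta\to0$. As $Z^0$ is $1$-Lipschitz in $\xi$, both $Z$ and $\tilde Z$ are within $o(1)$ of the path $Z^0$ built from $\xi$, uniformly on $[0,1]$. The next lemma improves this error to $\sqrt\tau$ on most coordinates where $Z^0$ vanishes.

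**Lemma 10.** *Along a subsequence there are times $t=t_j\in[0.645,T]$ and sets $S\subset\{i:r_i\le T\}$ with $\|1_Sb\|^2\ge0.501$ such that*
$$\frac1m\sum_{i\in S}b_i\big(|Z_i(t)|+|\tilde Z_i(t)|\big)\le\sqrt\tau.$$

*Proof.* Put $\sigma(z)=\frac1m\sum b_i|z_i|$ and
$$\Phi(t)=\sigma(Z(t))-\tfrac\varepsilon2\|PZ(t)\|^2.$$
On $[0,1]$, the functions $\Phi$ are uniformly Lipschitz and converge uniformly to $\sigma_0$. Let $h_1=\sqrt\tau$. Choose $h_0\ge h_1$ tending to $0$ so slowly that, for both orbits,
$$\sup_{[0,1]}\big(\|Z-Z^0\|+|\Phi-\sigma_0|\big)=o(h_0).\tag{12}$$

*Step 1: a convexity defect.* Define
$$q=\frac1h\int_t^{t+h}p,\qquad G(t,h)=\sigma(Z(t))+\sigma(Z(t+h))-\langle q,Z(t)+Z(t+h)\rangle\ge0,$$
$$H(t,h)=\Phi(t)+\Phi(t+h)-\frac2h\int_t^{t+h}\Phi.$$
We claim that $G=H+O(h^2+\tau)$. To see this, substitute $p=RZ'+\varepsilon P\hat Z$ into
$$\int_t^{t+h}\langle p(u),Z(t)+Z(t+h)-2Z(u)\rangle\,du.$$
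The term $RZ'$ integrates to zero. By polarization, the other term equals
$$\frac\varepsilon2\int_t^{t+h}\big(\|PZ(t)\|^2+\|PZ(t+h)\|^2-2\|PZ(u)\|^2\big)du+O(h^3+\tau h^2).$$
Since $\langle p,Z\rangle=\sigma(Z)+O(\tau)$, the claim follows. Fix $C$ so that $H_+:=H+C(h^2+\tau)\ge G$.

*Step 2: a time that is good at every scale.* We have
$$H(t,h)=\int_0^h\Phi'(t+u)(2u/h-1)\,du.$$
The kernel has mean zero and $\Phi$ is Lipschitz, so $\int_{0.645}^TH(t,h)\,dt=O(h^2)$. Thus
$$\int_{0.645}^T\int_{h_1}^{2h_0}\frac{H_+(t,h)}{h^2}\,dh\,dt=O(h_0+\tau/h_1)\to0.$$
Choose $t=t_j$ so that the inner integral tends to $0$ for both orbits. We may assume $t_j\to t_*$.

The function $H_+$ is nonnegative and uniformly Lipschitz in $h$. So a value $H_+(t,h)\ge\delta h$ with $h\in[h_1,h_0]$ and $\delta\le1$ contributes at least $c\delta^2$ to the inner integral. Hence
$$G(t,h)=o(h)\quad\text{uniformly for }h\in[h_1,h_0].\tag{13}$$

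Let $\Lambda(h)=2h^{-2}\int_t^{t+h}(\Phi(u)-\Phi(t))\,du$. Then $\Lambda'=2H/h^2\le2H_+/h^2$, and (12) gives $\Lambda(h_0)\to\mu(t_*)-1$. So $\Lambda(h)\ge\mu(t_*)-1-o(1)$ on $[h_1,h_0]$. By (4),
$$h^2Q(q)=2\int_t^{t+h}\langle p(u),Z(u)-Z(t)\rangle\,du+O(\varepsilon h^2)\ge h^2\Lambda(h)-O(\varepsilon h^2+\tau h).$$
Therefore, uniformly on $[h_1,h_0]$,
$$Q(q)\ge\mu(t_*)-1-o(1).\tag{14}$$

*Step 3: descent through the scales.* Put $J=\{i:r_i\le t_*\}$, $p^0=1_{J^c}b\omega$ and $g(h)=1_Jq$. Lemma 4(a) gives $Pp^0\to0$ and $\|p^0\|^2\to1-\mu(t_*)$. Since $|q_i|\le b_i$, (12) and (13) give
$$\frac1{2m}\sum_i(r_i-t_*)_+|q_i-p_i^0|^2\le\sigma(Z^0(t_*))-\langle q,Z^0(t_*)\rangle\to0.$$
The law of $r$ has no atom at $t_*$, so $q=p^0+g+o(1)$. Now (14) yields $Q(g)\ge-o(1)$.

Let $S(h)=\{i\in J:|q_i|\le b_i/2\}$ and $f=1_{S(h)}b$. The definition of $G$ gives
$$\frac1m\sum_{i\in S(h)}b_i\big(|Z_i(t)|+|Z_i(t+h)|\big)\le2G=o(h).\tag{15}$$
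Since $Z(t+h)-Z(t)=hRq+O(\varepsilon h)$, it follows that $(f,Rq)\to0$, and hence $(f,Rg)\to0$.

We have $\|1_{J\setminus S(h)}b\|\le2\|g\|$ and $\mu(0.645)>0.5012$. So whenever $\|g\|\le1/200$, Lemma 9 applies with $\eta=0$, $d=g$ and $X=\varnothing$. As $w=0$ on $J$, we obtain, uniformly for $h\in[h_1,h_0]$,
$$\|g(h)\|\le1/200\quad\Longrightarrow\quad\|g(h)\|=o(1).$$
At $h=h_0$, (12) gives $Rq=-p^0+o(1)$. Thus $q=p^0+o(1)$ and $g(h_0)\to0$. Since $g$ is continuous in $h$, the last implication forces $g(h_1)\to0$.

The same holds for $\tilde Z$. Take $S$ to be the intersection of the two sets $S(h_1)$, and apply (15). ∎

### 5.3 Comparing the two orbits

**Proposition 11.** *Along the subsequence of Lemma 10, $|\eta|^2=O(\tau)$.*

*Proof.* Let $t$ and $S$ be as in Lemma 10. Write $\Delta$, $\hat\Delta$ and $d$ for the differences between the two orbits of $Z$, $\hat Z$ and $Y$. Put $\Gamma(s)=\int_0^sP\hat\Delta$. By (4),
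$$\Delta=\eta b+Rd-\varepsilon\Gamma.$$
Define
$$\mathcal E_i=\int_0^t\langle d_i',\hat\Delta_i\rangle\ge0,\qquad\mathcal E=\frac1m\sum_i\mathcal E_i,\qquad U=\int_0^t\|P\hat\Delta\|^2.$$
Then $\|\Gamma(s)\|^2\le U$ for $s\le t$. Differentiating $Q(\Delta)$ and using $\|\Delta-\hat\Delta\|\le4\tau$ gives
$$Q(\Delta(t))=|\eta|^2+2\mathcal E-2\varepsilon U+O(\tau).\tag{16}$$

*A lower bound for $\mathcal E$.* For a scalar Lipschitz path $\phi$, $\sup|\phi|^2\le|\phi(0)|^2+2\int|\phi||\phi'|$. Apply this to the coordinates of $Z-Z^0$ and $\tilde Z-Z^0$, and average over $i$. The result tends to $0$. So outside a set $X$ with $|X|/m\to0$, both orbits satisfy
$$|\hat Z_i(s)-Z_i^0(s)|\le\kappa b_i\qquad(s\le T).\tag{17}$$
For $i\notin X$, (5) and Cauchy–Schwarz give
$$\mathcal E_i\ge\int_0^t(r_i-\kappa-s)_+|d_i'|^2\,ds\ge\frac{|d_i(t)|^2}{\ell(r_i-\kappa)}.$$
With the weights of Lemma 9, it follows that
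$$\langle d(t),wd(t)\rangle\le2(1-\kappa)\mathcal E.\tag{18}$$

*An upper bound for $U$.* The vector $u=\Delta+d=\eta b+2Pd-\varepsilon\Gamma$ lies in $A$. Let $K=\{i:2\le r_i\le3\}\setminus X$. For $i\in K$, (17) shows that both orbits have modulus in $[b_i,4b_i]$ and phase within $2\kappa$ of $\omega_i$. Thus $\int_0^t|d_i'|^2\le\mathcal E_i$ and $|d_i(s)|^2\le\mathcal E_i$.

If $\tilde\omega_i$ is the phase of $\tilde p_i$, then $|\operatorname{Im}(\overline{\tilde\omega_i}\,\hat\Delta_i)|\le4|d_i'|$ on $K$. Therefore
$$\|1_K\operatorname{Im}(\bar\omega u)\|\le2\kappa\|u\|+4\|1_Kd'\|+\|1_Kd\|+4\tau.$$
By Lemma 4(c,d), the left side is at least $(c_1-o(1))\|u\|$. Since $\kappa\le c_1/4$, we get $\int_0^t\|u\|^2\le C(\mathcal E+\tau^2)$. Now use $2P\Delta=u+\eta b-\varepsilon\Gamma$ and absorb the resulting term $\varepsilon^2U$. This gives
$$U\le C(\mathcal E+|\eta|^2+\tau^2).\tag{19}$$

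*Conclusion.* Put $D=\eta b+d(t)=R\Delta(t)+\varepsilon\Gamma(t)$ and $\Theta=|\eta|^2+\mathcal E+\|D\|^2$. As $Q\circ R=Q$ and $\varepsilon\to0$, (16) and (19) give
$$Q(D)\ge|\eta|^2+2\mathcal E-o(1)\Theta-C\tau.$$
For $f=1_Sb$, Lemma 10 and (19) give $|(f,RD)|^2\le C\tau+o(1)\Theta$. Lemma 9 and (18) then give
$$Q(D)\le2(1-\kappa)\mathcal E-c\|D\|^2+o(1)\Theta+C\tau.$$
Comparing the two bounds yields $\Theta=O(\tau)$. ∎

## 6. Proof of Theorem 2

For given $(A,y,\varepsilon,\beta)$, let $\mathcal F_j$ be the set of $\xi\in\Omega_j$ whose orbit misses the basin $\mathcal B$ at all steps $k\le j/\tau$.

**Claim.** There is an absolute $j\ge j_0$ such that, whenever $(A,y)$ is $1/j$-regular and $\varepsilon,\tau\le1/j$,
$$\xi,\ \xi-\eta y\in\mathcal F_j\quad\Longrightarrow\quad|\eta|\le j\sqrt\tau.$$

If not, choose a counterexample for every $j\ge j_0$. Apply Proposition 8 to both sequences of orbits. Escape is excluded by the definition of $\mathcal F_j$, so both are trapped along a subsequence. Proposition 11 then contradicts $|\eta|>j\sqrt\tau$. This proves the claim.

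Fix this $j$ and put $\varepsilon_0=1/j$. We may assume $\tau\le1/j$, since otherwise the probability bound is vacuous for $C\ge j$.

The coordinate $(y,\xi)$ is complex Gaussian with density at most $m/\pi$. It is independent of the component of $\xi$ orthogonal to $y$. Given that component, the claim confines $\mathcal F_j$ to a disc of radius $j\sqrt\tau$. Hence
$$\mathbb P(\xi\in\mathcal F_j)\le j^2m\tau.$$

Next we bound the probability of $\xi\notin\Omega_j$. It suffices to control $\|\xi\|$ and finitely many test functions $\varphi$, each to a fixed accuracy $\delta$. The average $\frac1m\sum\varphi(y_i,v_i,\xi_i)$ is $m^{-1/2}$-Lipschitz in $\xi$ for the Euclidean norm, and $1$-Lipschitz in $v$ for $\|\cdot\|$. The unit sphere of $A$ has a $\delta$-net of size at most $(3/\delta)^{2\rho m}$. Gaussian concentration and a union bound give $\mathbb P(\xi\notin\Omega_j)\le Ce^{-cm}$, provided $\rho\le1/j$ is small enough.

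If $\xi\in\Omega_j\setminus\mathcal F_j$, the orbit enters $\mathcal B$ within $j/\tau\le1/\beta$ steps. These steps contribute at most $2/\beta$ to (2). Lemma 5 bounds the remaining sum by $19/\beta$. ∎

## 7. Proof of Proposition 3

Assume $\|x_\star\|_{\ell^2}=1$ and fix a small $\delta>0$. Almost surely $y$ has no zero entries, and $n\le\rho m$ once $C$ is large.

With the required probability, $\|m^{-1}M^*M-I\|\le\delta$. This is standard in (G). In the Fourier models the matrix is diagonal with entries $L^{-1}\sum_l|d_{li}|^2$, where $d_{li}$ are the mask entries, so Bernstein's inequality applies. We work on this event.

Every unit $v\in A$ orthogonal to $y$ is then within $O(\delta)$ of some $Mx$, with $x\perp x_\star$ a Euclidean unit vector. So it suffices to estimate, for finitely many test functions $\varphi$ and uniformly in such $x$,
$$\Psi(x)=\frac1m\sum_k\varphi\big((Mx_\star)_k,(Mx)_k\big).$$

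**Model (G).** Here $\mathbb E\Psi=(\gamma\otimes\gamma)(\varphi)$. The function $\Psi$ is $m^{-1/2}$-Lipschitz in $M$, and $2$-Lipschitz in $x$ on the event above. Gaussian concentration and a $\delta$-net finish the proof.

**Fourier models.** We reveal the masks in dyadic blocks. Put $X_i=((x_\star)_i,x_i)\in\mathbb C^2$, so that $\sum X_iX_i^*=I_2$. Fix an integer $K\ge\delta^{-2}$.

For $a=0,1,\dots,a_{\max}$, let $I_a$ be nested sets indexing the $n_a=\min(2^aK,n)$ largest values of $|X_i|$. Here $a_{\max}=O(\log n)$ is the first index with $n_a=n$. Put $I_{-1}=\varnothing$ and
$$J_a=I_a\setminus I_{a-1},\qquad\theta_a=\max_{i\in J_a}|X_i|,\qquad\Sigma_a=\Big(\sum_{i\notin I_a}X_iX_i^*\Big)^{1/2}.$$
With $g\sim\gamma^{\otimes2}$, define
$$\Psi_a=\frac1m\sum_{l,k}\mathbb E_g\,\varphi\Big(\sum_{i\in I_a}F_{ki}d_{li}X_i+\Sigma_ag\Big).$$
Then $\Psi_{a_{\max}}=\Psi$. Let $\mathbb E_a$ average over the mask entries with $i\in J_a$.

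The columns of $F$ are orthogonal, so $\Psi_a$ is $\theta_aL^{-1/2}$-Lipschitz in those entries. In both models the entries are Lipschitz images of independent Gaussians. Hence
$$\mathbb P(|\Psi_a-\mathbb E_a\Psi_a|>u)\le2e^{-cLu^2/\theta_a^2}.$$
This difference depends on $x$ only through $I_{a-1}$, $I_a$, $(X_i)_{i\in I_a}$ and $\Sigma_a$. On the near-isometry event it is $O(1)$-Lipschitz in the last two parameters. All these parameters admit a $(\delta/n)$-net of size $\exp(C_\delta n_a\log n)$. A union bound gives, with the required probability and for all $x$ and $a$,
$$|\Psi_a-\mathbb E_a\Psi_a|\le C_\delta(\theta_a+1/n)\sqrt{n_a\log n/L}+C\delta/n.$$

For $a\ge1$, the ordering gives $n_a\theta_a^2\le4\sum_{i\in J_{a-1}}|X_i|^2$. Thus $\sum_an_a\theta_a^2\le2K+8$. By Cauchy–Schwarz,
$$\sum_a|\Psi_a-\mathbb E_a\Psi_a|\le C_{\delta,K}\frac{\log n}{\sqrt L}+C\delta,$$
which is $O(\delta)$ when $L/\log^2n$ is large enough.

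For $a\ge1$, replace the mask entries in $J_a$ one at a time by Gaussians. This is Lindeberg's argument: moments of order at most two agree, so Taylor's formula gives $|\mathbb E_a\Psi_a-\Psi_{a-1}|\le C\sum_{i\in J_a}|X_i|^3$. These errors sum to $O(K^{-1/2})$. By rotation invariance of the mask entries, uniformly in $x$,
$$\Psi(x)=\mathbb E\,\varphi\Big(\sum_{i\in I_0}d_iX_i+\Sigma_0g\Big)+O(\delta),$$
where the $d_i$ are independent copies of a mask entry.

In (F1), this expectation is exactly $(\gamma\otimes\gamma)(\varphi)$.

In (F2), require $\|x_\star\|_{\ell^\infty}\le\delta/K$. The first coordinate of $\sum_{I_0}d_iX_i$ then has modulus at most $\delta$. Also $\Sigma_0$ is within $O(\sqrt\delta)$ of $\operatorname{diag}(1,s)$, where $s^2=1-\sum_{I_0}|x_i|^2$. So the expectation is $(\gamma\otimes\nu)(\varphi)+O(\sqrt\delta)$, where $\nu$ is the law of $\sum_{I_0}d_ix_i+sg_2$. This law is rotation invariant, with second moment $1$ and fourth moment $2-\sum_{I_0}|x_i|^4$. Hence $\nu\in\mathcal N$.

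Taking $\delta$ small in terms of $\rho$ completes the proof. ∎
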